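\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\begin{abstract}
We determine the Borel complexity of isomorphism of countable thick buildings of type $D$ for every Coxeter diagram $D$ of finite rank. This relation is Borel complete precisely when $D$ has a label other than $2$ and no subdiagram of type $H_3$, and in that case embeddability is a complete analytic quasi-order. This removes from a theorem of Paolini and Quadrellaro the assumption that no rank $3$ residue is spherical. For many types, including generalised polygons and irreducible affine buildings of rank $3$, we also obtain faithful Borel completeness and a fully faithful functor from graphs to buildings.
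\end{abstract}

\title{Borel completeness of Tits buildings of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

How much freedom a building has depends on its residues of rank $3$. Tits \cite{tits_book} showed that thick irreducible spherical buildings of rank at least $3$ are of algebraic origin, so a residue of type $A_3$ or $B_3$ forces the polygons inside it to be algebraic too. He also showed that there are no thick buildings of type $H_3$ \cite{tits}. At the other extreme, when no rank $3$ residue is spherical, Ronan \cite{ronan} constructed buildings freely from prescribed generalised polygons. The blueprints of Ronan and Tits \cite{RT} allow both kinds of behaviour in the same building.

Invariant descriptive set theory measures the difficulty of the resulting classification problems. A class of countable structures is \emph{Borel complete} if graph isomorphism is Borel reducible to its isomorphism relation \cite{FS}. Paolini \cite{pao} proved that projective planes are Borel complete, and Calderoni and Paolini \cite{CP} proved that their embeddability relation is a complete analytic quasi-order, and even invariantly universal. The closest work to ours is by Paolini and Quadrellaro \cite{PQ}. Their main theorem states that buildings of type $D$ are Borel complete if $D$ has a label other than $2$ and no spherical subdiagram of rank $3$. This hypothesis leaves out every spherical type of rank at least $3$ and every affine type of rank at least $4$.

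We settle the problem for all diagrams. As in \cite{PQ}, buildings are thick and of finite rank, and isomorphisms preserve types.

\begin{theorem*}
Let $D$ be a Coxeter diagram.
\begin{enumerate}[(1)]
\item If $D$ has a subdiagram of type $H_3$, there are no buildings of type $D$.
\item If all labels of $D$ are $2$, there are only countably many countable buildings of type $D$ up to isomorphism.
\item In every other case, the space of countable buildings of type $D$ is Borel complete, and embeddability on it is a complete analytic quasi-order.
\end{enumerate}
\end{theorem*}

Item (1) is Tits's theorem and item (2) is elementary, so the new content is (3). If thickness is dropped, the exception for $H_3$ disappears (Proposition~\ref{weak}).

Our second theorem strengthens the conclusion for a large family of types. It concerns \emph{faithful} Borel completeness (see Section~\ref{sec_borel}). This is a strictly stronger property, which fails for rooted trees \cite{gao01}.

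\begin{theorem}\label{second}
Let $D$ be a Coxeter diagram with no subdiagram of type $H_3$.
\begin{enumerate}[(1)]
\item Suppose that $D$ has rank at least $2$, has no subdiagram of type $A_3$ or $B_3$, and is connected by its edges with labels in $[3,\infty)$. Then there is a fully faithful Borel functor from countably infinite graphs to countable buildings of type $D$, with embeddings as morphisms. In particular, every closed subgroup of $S_\infty$ is isomorphic to the automorphism group of such a building.
\item If some connected component of $D$ of rank at least $2$ is spherical or is as in (1), then countable buildings of type $D$ are faithfully Borel complete.
\end{enumerate}
\end{theorem}

Item (1) covers all generalised $m$-gons with $3\leq m<\omega$, the types $\tilde A_2,\tilde C_2,\tilde G_2$, and all compact hyperbolic triangle types. Groups were realised as automorphism groups of planes and polygons in \cite{mendelsohn,FKS,pao}. We do not decide whether faithful completeness holds for types such as $\tilde A_3$.

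The main difficulty is to make the reduction respect isomorphism. Ronan's construction involves choices, and a building is not determined by its rank $2$ residues: compare the buildings of $\mathrm{SL}_3$ over $\mathbb Q_p$ and over $\mathbb F_p((t))$. We therefore work with functors, and we use no result of \cite{PQ}. When all polygons can be taken algebraic, it is enough to code graphs into fields, as is done for Pappian planes in \cite{pao}. But suppose that a fourth node is joined to each node of $A_3$ by an edge labelled $5$. Then generalised pentagons share panels with planes over a field, and the pentagons must depend on the field in a natural way. Our main tool, Theorem~\ref{key}, provides generalised $m$-gons all of whose panels are \emph{naturally} parametrised by a field. In Section~\ref{sec_buildings} we combine them with Chevalley groups by means of blueprints. Right-angled diagrams need a separate construction.

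\section{Preliminaries}

\subsection{Borel reducibility}\label{sec_borel}

We refer to \cite{gao,kechris} for background. Countable structures are coded on the domain $\omega$. An analytic quasi-order is \emph{complete} if every analytic quasi-order is Borel reducible to it. A Borel reduction between isomorphism relations is \emph{faithful} if the image of each invariant Borel set has Borel saturation under isomorphism. By Souslin's theorem, it suffices that the saturation of the whole range be Borel. A class is \emph{faithfully Borel complete} if graph isomorphism reduces to it faithfully. An \emph{embedding} of graphs is an isomorphism onto an induced subgraph, and a \emph{tree} is a connected acyclic graph.

\begin{fact}[\cite{FS,LR}]\label{trees}
Countable trees are Borel complete, and embeddability of countable trees is a complete analytic quasi-order. Hence the same holds for countable graphs.
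\end{fact}

\begin{fact}[{\cite[Theorems 1.1 and 1.2]{MPSS}}]\label{fields}
There is a fully faithful functor $\mathcal F$ from graphs with embeddings to fields of characteristic $0$, which is computable on graphs with domain $\omega$. By its construction, $\mathcal F(G)$ contains distinct elements $\xi_v$, for $v\in G$, computable from $G$ and satisfying $\mathcal F(\sigma)(\xi_v)=\xi_{\sigma v}$.
\end{fact}

\begin{remark}\label{borel}
For an input with domain $\omega$, every structure built below is defined by a recursion of length at most $\omega$ which quantifies only over countable sets. Its elements are finite codes, or equivalence classes of such codes, which we represent by their least members. Enumerating the codes in increasing order gives a structure on $\omega$ which is a Borel function of the input. We use this without further comment.
\end{remark}

\subsection{Buildings and generalised polygons}

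See \cite{AB,ronan_book} for the facts recalled here. Let $D$ be a Coxeter diagram on a finite set $I$, with labels $m_{ij}$, Coxeter system $(W,I)$ and length function $\ell$. An \emph{edge} is a pair $\{i,j\}$ with $m_{ij}\geq3$. Subdiagrams are always induced.

\begin{definition}\label{building}
A \emph{weak building} of type $D$ is a nonempty set $\Delta$ of \emph{chambers} with a map $\delta:\Delta^2\to W$ such that, whenever $\delta(x,y)=w$ and $i\in I$:
\begin{enumerate}[(B1)]
\item $w=1$ if and only if $x=y$;
\item if $\delta(y,z)=i$, then $\delta(x,z)\in\{w,wi\}$, and $\delta(x,z)=wi$ if $\ell(wi)>\ell(w)$;
\item there is $z$ with $\delta(y,z)=i$ and $\delta(x,z)=wi$.
\end{enumerate}
For $J\subseteq I$, the \emph{$J$-residues} are the classes of the relation $\delta(x,y)\in\langle J\rangle$. For $J=\{i\}$ this relation is written $\sim_i$ and its classes are the \emph{$i$-panels}. A \emph{building} is a weak building whose panels all have at least three chambers.
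\end{definition}

We use the language $\{\sim_i:i\in I\}$. One passes between this coding and the simplicial coding of \cite{PQ} by Borel maps. An \emph{embedding} is an injective map preserving each $\sim_i$. It preserves galleries of reduced type, and hence $\delta$.

For $3\leq m<\omega$, a \emph{generalised $m$-gon} is a bipartite graph of diameter $m$ and girth $2m$, with vertices of types $0$ and $1$. Taking the edges as chambers and the stars of vertices as panels identifies these graphs with the weak buildings of rank $2$ with label $m$. For the label $\infty$ one gets the trees without leaves.

In a generalised $m$-gon, paths of length at most $m$ are geodesics, and geodesics of length less than $m$ are unique. So injective graph homomorphisms between generalised $m$-gons are isometric. Let $N(v)$ be the set of neighbours of $v$. If $d(u,v)=m$, then the \emph{perspectivity} $N(u)\to N(v)$, which sends $x$ to the unique $y\in N(v)$ with $d(x,y)=m-2$, is a bijection.

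\subsection{Blueprints}

Fix a \emph{base chamber} $c$ in a building. Each residue has a unique chamber nearest to $c$, its \emph{gate}. The only chamber which is the gate of all its panels is $c$.

\begin{definition}[\cite{RT}]
A \emph{labelling} of $(\Delta,c)$ over a set $S$ is a choice, for each panel, of a bijection between $S$ and the chambers of the panel other than its gate. Residues inherit labellings, based at their gates. A \emph{blueprint} of type $D$ over $S$ is a family of labelled buildings $X_{ij}$ over $S$, one of type $\{i,j\}$ for each pair of distinct $i,j\in I$. A labelled building \emph{conforms} to it if each $\{i,j\}$-residue is isomorphic to $X_{ij}$ as a labelled building. The blueprint is \emph{realisable} if some labelled building conforms to it.
\end{definition}

If $m_{ij}=\infty$, then $X_{ij}$ is unique up to isomorphism and need not be specified.

\begin{fact}[{\cite{RT}, \cite[Theorem 7.1]{ronan_book}}]\label{RT}
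A blueprint is realisable if its restriction to each spherical subdiagram of rank $3$ is realisable.
\end{fact}

A \emph{word} is a sequence $(i_1,s_1)\cdots(i_k,s_k)$ with $i_1\cdots i_k$ reduced and each $s_r\in S$. In a labelled building it describes a gallery starting at $c$. Each chamber $x$ is the end of exactly one word for each reduced expression of $\delta(c,x)$. A \emph{braid move} replaces a subword of type $iji\cdots$ and length $m_{ij}$ by the word of type $jij\cdots$ which has the same end in $X_{ij}$.

Such a subword starts at the gate of an $\{i,j\}$-residue, so in a conforming building braid moves do not change the end of a word. Also, any two reduced expressions of an element of $W$ are connected by braid relations. Thus \emph{the chambers of a conforming building are the words modulo braid moves}. Its $i$-panels consist of a word together with all its extensions by a letter $(i,s)$. We always take this model of the building.

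For an injection $\sigma:S\to S'$, a \emph{$\sigma$-embedding} of labelled buildings is an embedding which preserves the base chamber and turns each label $s$ into $\sigma(s)$. It applies $\sigma$ to the letters of words, so it is unique if it exists.

\begin{lemma}\label{functor}
Let $\Delta$ and $\Delta'$ conform to blueprints $(X_{ij})$ over $S$ and $(X'_{ij})$ over $S'$, and let $\sigma:S\to S'$ be injective. If there is a $\sigma$-embedding $X_{ij}\to X'_{ij}$ whenever $m_{ij}<\infty$, then there is a $\sigma$-embedding $\Delta(\sigma):\Delta\to\Delta'$. It is an isomorphism if $\sigma$ is bijective.
\end{lemma}
\begin{proof}
Applying $\sigma$ to letters takes braid moves to braid moves, so it defines a map on chambers. This map preserves $\delta(c,\cdot)$ and takes panels into panels. For each fixed reduced expression it is injective on words, and bijective if $\sigma$ is.
\end{proof}

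\begin{example}\label{product}
The set $S\cup\{\infty\}$ is a labelled building of rank $1$ based at $\infty$. A direct product of labelled buildings is labelled coordinatewise. The \emph{product digon} is $(S\cup\{\infty\})^2$. Its braid moves are $(i,s)(j,s')\leftrightarrow(j,s')(i,s)$.
\end{example}

\begin{example}[cf.\ {\cite[Chapter 7]{ronan_book}}]\label{chevalley}
Take a Cartan matrix of finite type indexed by $J$, and a field $K$. Let $\mathbf G_J(K)$ be the simply connected Chevalley group, with Borel subgroup $B_J$ and simple root elements $x_{\pm i}(s)$. Put $n_i=x_i(1)x_{-i}(-1)x_i(1)$ and $y_i(s)=x_i(s)n_i$.

For a reduced expression $w=i_1\cdots i_k$, the products $y_{i_1}(s_1)\cdots y_{i_k}(s_k)$ are distinct and form a set $Y_w$ of representatives for $B_JwB_J/B_J$. This set does not depend on the expression. Indeed, the $n_i$ satisfy the braid relations, and $Y_w=U_wn_{i_1}\cdots n_{i_k}$, where $U_w$ is the product of the root groups of the positive roots made negative by $w^{-1}$ (see \cite{steinberg}).

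We label the building $X_J(K)=\mathbf G_J(K)/B_J$ over $K$ as follows. If $g\in Y_w$ and $\ell(wi)>\ell(w)$, then $gy_i(s)B_J$ has label $s$ in the $i$-panel with gate $gB_J$. A field embedding $\sigma$ induces a $\sigma$-embedding of these buildings.

For $J'\subseteq J$ there is a homomorphism $\mathbf G_{J'}(K)\to\mathbf G_J(K)$ preserving the $x_{\pm i}(s)$. If $g\in Y_w$ and $gB_J$ is the gate of a $J'$-residue, then $hB_{J'}\mapsto ghB_J$ is a labelled isomorphism from $X_{J'}(K)$ onto that residue, because $Y_wY_{w'}=Y_{ww'}$ for $w'\in\langle J'\rangle$. So $X_J(K)$ conforms to the blueprint $(X_{\{i,j\}}(K))$. If $m_{ij}=2$, then $y_i(s)$ and $y_j(s')$ commute, and $X_{\{i,j\}}(K)$ is the product digon. If $m_{ij}=3$, it is the projective plane over $K$.
\end{example}

\section{Generalised polygons}

Throughout this section we fix $3\leq m<\omega$.

\begin{notation}
For a countably infinite graph $G=(V,E)$, let $K_G=\mathbb Q(V)(t)$, where $t$ and the elements of $V$ are independent indeterminates. An embedding $\sigma:G\to G'$ extends uniquely to a field embedding $K_G\to K_{G'}$ fixing $t$, also denoted by $\sigma$. We write $G\subseteq G'$ for induced subgraphs.
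\end{notation}

\begin{theorem}\label{key}
There is a Borel assignment to each countably infinite graph $G$ of a generalised $m$-gon $P_G$, labelled over $K_G$, such that:
\begin{enumerate}[(i)]
\item each embedding $\sigma:G\to G'$ induces a $\sigma$-embedding $P(\sigma):P_G\to P_{G'}$;
\item each injective graph homomorphism $P_G\to P_{G'}$ is $P(\sigma)$ for a unique $\sigma$.
\end{enumerate}
\end{theorem}

We build $P_G$ in Sections~\ref{sec_finite} and~\ref{sec_free}, and label it in Section~\ref{sec_label}. The idea of protecting a configuration inside a free completion is taken from \cite{mendelsohn,pao,PQ}. Replacing the edges of a digraph by a rigid graph is the arrow construction of \cite{PT}.

\subsection{The finitary construction}\label{sec_finite}

\begin{lemma}\label{gadget}
There is a finite $2$-connected bipartite graph $H$ of girth $2m$, with more than $4m$ vertices and all valencies at least $3$, which has no nontrivial type-preserving automorphism.
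\end{lemma}
\begin{proof}
By \cite{ES} there is a finite $10$-regular graph of girth greater than $4m$. Let $Y$ be a component of its bipartite double cover, and let $b_0,b_1,\dots,b_q=b_0$ be an Euler tour of $Y$. So $q$ is even and $q>4m$. The vertices of $H$ are those of $Y$, called \emph{hubs}, and new vertices $z_k$ for $k\in\mathbb Z/q\mathbb Z$. Its edges are the \emph{rim} edges $z_kz_{k+1}$, the \emph{spokes} $z_kb_k$, and one \emph{chord} $z_0z_{2m-1}$. Give $z_k$ type $k$ and $b_k$ type $k+1$, modulo $2$. Then $H$ is bipartite and $2$-connected. Hubs have valency $5$, the ends of the chord have valency $4$, and the other vertices have valency $3$.

Contracting the spokes turns a cycle which avoids the chord into a nonempty closed trail of $Y$. So such a cycle is longer than $4m$. If a path from $z_0$ to $z_{2m-1}$ avoids the chord and differs from $z_0z_1\cdots z_{2m-1}$, then the union of these two paths contains such a cycle, and the first path is longer than $2m+1$. Hence $H$ has girth $2m$, attained by the cycle $z_0z_1\cdots z_{2m-1}z_0$.

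By valencies and types, a type-preserving automorphism fixes $z_0$ and $z_{2m-1}$ and preserves the rim. These two vertices are not antipodal on the rim, so it fixes the rim pointwise. It then fixes every hub.
\end{proof}

Fix this graph $H$, and let $L$ exceed its number of vertices.

\begin{construction}\label{config}
Consider the following relations on $K_G$. Let $R_1=K_G$, $R_2=\{t\}$, $R_3=V$ and $R_4=E$. Let $R_5$ consist of the pairs of distinct non-adjacent vertices of $G$, and let $R_6,R_7$ be the graphs of addition and multiplication. The injections $K_G\to K_{G'}$ preserving all these relations are exactly the maps induced by embeddings $G\to G'$.

Define a digraph $\Gamma_G$, starting from the vertex set $K_G$. For each $e\leq7$ and each $\bar s=(s_1,\dots,s_r)\in R_e$, add a new directed cycle $a_1\to a_2\to\dots\to a_{L+e}\to a_1$. For each $j\leq r$, add also a directed path of length $L$ from $a_j$ to $s_j$ with new interior vertices, called a \emph{ray}. The underlying graph of $\Gamma_G$ has girth at least $L$.

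Let $A_G$ be obtained by replacing each edge $x\to y$ of $\Gamma_G$ by a copy of $H$, with $z_0$ identified with $x$ and $z_2$ with $y$. We call these copies \emph{blocks}. The graph $A_G$ is bipartite, and the vertices of $\Gamma_G$ have type $0$.
\end{construction}

\begin{lemma}\label{blocks}
The graph $A_G$ has girth $2m$, and its only subgraphs isomorphic to $H$ are the blocks.
\end{lemma}
\begin{proof}
A cycle not contained in a block traces out a cycle of the underlying graph of $\Gamma_G$, and so has length at least $L$. This gives the girth. Any two edges of a copy of $H$ lie on a common cycle of length less than $L$, and hence in a common block. Blocks are edge-disjoint, so the copy lies in one block, and equals it by counting.
\end{proof}

\subsection{The free completion}\label{sec_free}

We use a variant of Tits's free completion \cite{tits} which behaves well under inclusions.

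\begin{construction}
Let $A$ be a bipartite graph of girth $2m$ without isolated vertices. A pair $\{x,y\}$ is \emph{open} if $m-1<d(x,y)\leq\infty$ and the types of $x$ and $y$ add up to $m-1$ modulo $2$. Form $A^+$ by joining each open pair by an \emph{arc}, that is, a path of length $m-1$ with new interior vertices.

The girth is still $2m$. Indeed, a cycle through exactly one arc has length at least $(m-1)+(m+1)$. A cycle through exactly two has even length greater than $2m-2$. A cycle through three or more has length at least $3(m-1)\geq2m$.

Put $A_0=A_G$, $A_{n+1}=A_n^+$ and $P_G=\bigcup_nA_n$. The graph $P_G$ has girth $2m$ and no open pairs. So its diameter is $m$, and it is a generalised $m$-gon.
\end{construction}

Call a subgraph $A\subseteq A'$ \emph{closed} if it contains every path of $A'$ of length at most $m-1$ whose ends lie in $A$. A pair in $A$ is then open in $A$ if and only if it is open in $A'$, so we may regard $A^+$ as a subgraph of $A'^+$.

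\begin{lemma}\label{closed}
If $A$ is closed in $A'$, then $A^+$ is closed in $A'^+$.
\end{lemma}
\begin{proof}
Otherwise there is a path $\gamma$ in $A'^+$ of length between $1$ and $m-1$, with ends in $A^+$ and no edge in $A^+$. Both edges at an interior vertex of an arc of $A^+$ lie in $A^+$, so the ends of $\gamma$ lie in $A$. As $A$ is closed, $\gamma$ is not contained in $A'$. Thus it contains a whole arc, and by its length it equals that arc. Its ends then form an open pair of $A$, so $\gamma\subseteq A^+$, a contradiction.
\end{proof}

If $G\subseteq G'$, then $A_G$ is closed in $A_{G'}$, since a path which leaves $A_G$ and returns must cross all $L$ blocks of some ray. By Lemma~\ref{closed} we get $P_G\subseteq P_{G'}$, and each arc of $P_G$ is an arc of $P_{G'}$ added at the same stage. Isomorphisms of graphs act on the whole construction. So every embedding $\sigma:G\to G'$ induces an embedding $P(\sigma):P_G\to P_{G'}$.

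\begin{proposition}\label{full}
Each injective graph homomorphism $f:P_G\to P_{G'}$ is $P(\sigma)$ for a unique embedding $\sigma:G\to G'$.
\end{proposition}
\begin{proof}
A finite subgraph of $P_{G'}$ with all valencies at least $3$ lies in $A_{G'}$. Otherwise, at the first stage which contains it, it would include an interior vertex of a new arc, and such a vertex has valency $2$ at that stage. By Lemma~\ref{blocks}, $f$ therefore maps blocks onto blocks. A vertex lying in two blocks has type $0$, and its image also lies in two blocks. As $P_G$ is connected, $f$ preserves types. By Lemma~\ref{gadget}, $f$ respects the identification of each block with $H$. Hence it restricts to an injective homomorphism $\Gamma_G\to\Gamma_{G'}$ of digraphs.

The only directed cycles of $\Gamma_{G'}$ are those added in Construction~\ref{config}. Comparing lengths, $f$ maps the cycle of $\bar s\in R_e$ onto the cycle of some tuple $\bar s'$ of the same relation. The vertices of out-degree $2$ on each of these cycles are $a_1,\dots,a_r$, and a rotation preserving this interval is trivial. So $f$ maps the $j$-th ray of $\bar s$ onto the $j$-th ray of $\bar s'$, and $f(s_j)=s'_j$.

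It follows that $f$ maps $K_G$ into $K_{G'}$ and preserves $R_1,\dots,R_7$. This restriction comes from a unique embedding $\sigma:G\to G'$, and $f$ agrees with $P(\sigma)$ on $A_G$. The image of an arc is the unique geodesic between the images of its ends, so $f=P(\sigma)$ by induction on the stages.
\end{proof}

\subsection{The labelling}\label{sec_label}

We construct injections in both directions between $K_G$ and each panel minus its gate, and apply the Cantor--Bernstein argument. All maps below are defined without choices depending on $G$, so they commute with isomorphisms. For inclusions we need the following notion.

\begin{definition}
Maps $f_G:X_G\to Y_G$ are \emph{coherent} if, whenever $G\subseteq G'$, the map $f_{G'}$ extends $f_G$ and $f_{G'}^{-1}(Y_G)=X_G$. Composites of coherent maps are coherent, and so are bijections which extend one another.
\end{definition}

Regard the elements of $K_G$ as rational functions of $t$, and put
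\[
\langle f,g\rangle=f(t^2)+t\,g(t^2).
\]
Since $1,t$ is a basis of $K_G$ over $\mathbb Q(V)(t^2)$, this is a coherent bijection $K_G^2\to K_G$. We iterate it to code longer tuples.

\begin{lemma}\label{code}
There is a coherent injection $\kappa$ from the vertices of $P_G$ to $K_G$.
\end{lemma}
\begin{proof}
For $s\in K_G$ let $\kappa(s)=\langle0,s\rangle$. Any other vertex of $A_G$ is determined by an index $e$, a tuple $\bar s\in R_e$, and one of finitely many positions in the blocks added for $\bar s$. Number the pairs (index, position) by positive integers $n$, once and for all, and give the vertex the code $\langle n,\bar s\rangle$.

Now let $v$ be an interior vertex of an arc with ends $x,y$, at distance $k\leq(m-1)/2$ from $x$. Recursively, put
\[
\kappa(v)=\begin{cases}
\langle-k,\ \kappa x,\ \kappa y\rangle&\text{if }k<(m-1)/2,\\
\langle-k,\ \kappa x+\kappa y,\ \kappa x\cdot\kappa y\rangle&\text{if }k=(m-1)/2.
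\end{cases}
\]
The second line is symmetric in $x$ and $y$, as it must be, and it determines the set $\{\kappa x,\kappa y\}$. Two vertices are joined by at most one arc, so $\kappa$ is injective by induction.

Let $G\subseteq G'$, $v\in P_{G'}$ and $\kappa(v)\in K_G$. If $v\in A_{G'}$, then $v$, or its tuple, lies in $K_G$, so $v\in A_G$. Otherwise $v$ is interior to an arc with ends $x,y$. Then $\kappa x,\kappa y\in K_G$; for a midpoint we use that $K_G$ is algebraically closed in its purely transcendental extension $K_{G'}$. By induction $x,y\in P_G$. The arc is the unique geodesic between them, so $v\in P_G$.
\end{proof}

Let $H_*$ be the block of the edge $a_1\to a_2$ in the cycle of $(0)\in R_1$, and let $\Sigma$ be its $2m$-cycle $z_0\cdots z_{2m-1}z_0$. The base chamber of $P_G$ is the edge $z_0z_1$ of $\Sigma$. For a vertex $v$, let $vv^-$ be the gate of its panel, and put $N^\circ(v)=N(v)\setminus\{v^-\}$. These data are preserved by the maps $P(\sigma)$.

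\begin{lemma}\label{inject}
For each vertex $v$ there is an injection $\alpha_v:K_G\to N^\circ(v)$. It is coherent in those $G$ for which $v\in P_G$.
\end{lemma}
\begin{proof}
For $s\in K_G$, let $s^*$ be the copy of $z_1$ in the last block of the ray of $(s)\in R_1$. It is a neighbour of $s$. A path in $A_G$ from $H_*$ to $K_G$ crosses $L$ blocks, so $s$ and $s^*$ are at distance greater than $m$ from $H_*$. Hence, for $z\in\Sigma$, exactly one of $\{z,s\}$ and $\{z,s^*\}$ is open in $A_G$. Let $\iota_z(s)$ be the neighbour of $z$ on the corresponding arc. Then $\iota_z:K_G\to N(z)$ is injective. It is coherent because, for $G\subseteq G'$, an arc of the first stage has an interior vertex in $P_G$ only if its ends lie in $A_G$.

A vertex of $\Sigma$ farthest from $v$ is joined to $v$ by two geodesics, so it is at distance $m$ from $v$. Let $z$ be the first of $z_0,\dots,z_{2m-1}$ at distance $m$ from $v$, and let $\pi:N(z)\to N(v)$ be the perspectivity. The two coherent injections
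\[
s\mapsto\pi(\iota_z\langle0,s\rangle),\qquad s\mapsto\pi(\iota_z\langle1,s\rangle)
\]
have disjoint ranges. Let $\alpha_v$ be the first of them whose range omits $v^-$. By coherence, the same one is selected for $G$ and for any $G'\supseteq G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
For a vertex $v$ of $P_G$, put
\[
Z_G=\bigcup_{n<\omega}(\kappa\alpha_v)^n\bigl(K_G\setminus\kappa(N^\circ(v))\bigr).
\]
The map equal to $\alpha_v$ on $Z_G$ and to $\kappa^{-1}$ elsewhere is a bijection $K_G\to N^\circ(v)$. We use it to label the panel of $v$. In particular $P_G$ is thick. If $G\subseteq G'$, then Lemmas~\ref{code} and~\ref{inject} give $Z_{G'}\cap K_G=Z_G$, so the bijection for $G'$ extends the one for $G$. Thus $P(\sigma)$ is a $\sigma$-embedding when $\sigma$ is an inclusion or an isomorphism, and hence for every $\sigma$. This proves (i), and (ii) is Proposition~\ref{full}.
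\end{proof}

\section{Buildings}\label{sec_buildings}

\subsection{Diagrams with a finite edge}

Suppose that $D$ has no subdiagram of type $H_3$, and fix a linear order on $I$. Call an edge with a finite label \emph{tied} if it lies in a subdiagram of type $A_3$ or $B_3$, and \emph{free} otherwise.

\begin{construction}\label{blueprint}
To a tied edge $i<j$ assign the Cartan integers $(a_{ij},a_{ji})=(-1,-1)$ if its label is $3$, and $(-1,-2)$ if its label is $4$. Put $a_{ij}=0$ if $m_{ij}=2$. Given a countably infinite graph $G$, let $K=K_G$ if $D$ has a free edge, and $K=\mathcal F(G)$ otherwise. Define a blueprint over $K$ as follows:
\begin{enumerate}[(a)]
\item if $m_{ij}=2$, then $X_{ij}$ is the product digon;
\item if $\{i,j\}$ is tied, then $X_{ij}=X_{\{i,j\}}(K)$, as in Example~\ref{chevalley};
\item if $i<j$ is free, then $X_{ij}$ is the labelled $m_{ij}$-gon $P_G$ of Theorem~\ref{key}, with the vertices of type $0$ as $i$-panels.
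\end{enumerate}

Let $J$ be a spherical subdiagram of rank $3$. If $J$ is connected, it has type $A_3$ or $B_3$. Its edges are then tied, its Cartan matrix is of finite type, and $X_J(K)$ realises the restriction of the blueprint to $J$. Otherwise $J=\{i,j,k\}$ with $m_{ik}=m_{jk}=2$, and $X_{ij}\times(K\cup\{\infty\})$ realises the restriction. By Fact~\ref{RT}, a countable building $\Delta_G$ of type $D$ conforms to the blueprint.
\end{construction}

\begin{proposition}\label{finite}
Suppose that $D$ has an edge with a finite label. Then $G$ embeds in $G'$ if and only if $\Delta_G$ embeds in $\Delta_{G'}$, and $G\cong G'$ if and only if $\Delta_G\cong\Delta_{G'}$.
\end{proposition}
\begin{proof}
An embedding $\sigma:G\to G'$ induces an embedding of the fields. This satisfies the hypothesis of Lemma~\ref{functor}, by Examples~\ref{product} and~\ref{chevalley} and Theorem~\ref{key}(i). We obtain an embedding $\Delta(\sigma):\Delta_G\to\Delta_{G'}$, which is an isomorphism if $\sigma$ is.

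Conversely, an embedding $f:\Delta_G\to\Delta_{G'}$ maps each residue into a residue of the same type, and onto it if $f$ is an isomorphism. If $D$ has a free edge, we get an embedding, respectively an isomorphism, $P_G\to P_{G'}$, and we apply Theorem~\ref{key}(ii). Otherwise $D$ has a tied edge, and hence a tied edge labelled $3$. We get an embedding, respectively an isomorphism, of the projective plane over $\mathcal F(G)$ to the plane over $\mathcal F(G')$. Coordinatising with respect to a quadrangle and its image gives a map of the same kind between the fields, and we apply Fact~\ref{fields}.
\end{proof}

\subsection{Right-angled diagrams}

Suppose now that all labels are $2$ or $\infty$, and that $m_{ab}=\infty$. The buildings $\Delta_G$ no longer depend on $G$, so we vary the sizes of the panels instead. The construction below is in the spirit of the covering constructions of Davis \cite{davis09}.

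\begin{construction}\label{right}
Let $X$ be a countable building of type $\{a,b\}$, with a chosen chamber $c$. For $i\in I$, let $Z_i$ be a copy of the free abelian group on the chambers of $X$. Let $\Lambda$ be the graph product of the $Z_i$, in which $Z_i$ and $Z_j$ commute when $m_{ij}=2$. With the cosets of $Z_i$ as $i$-panels, $\Lambda$ is a building of type $D$ \cite{davis98}. Let $r:\Lambda\to Z_a*Z_b\leq\Lambda$ be the retraction killing the other factors.

Define $\theta:X\to Z_a*Z_b$ by $\theta(c)=1$ and $\theta(y)=\theta(x)(y-x)$ for $x\sim_iy$, where $y-x$ is taken in $Z_i$. As $X$ is a tree, $\theta$ is a well-defined embedding. Let $\Lambda_X$ be the set of chambers joined to $1$ by a gallery inside $r^{-1}(\theta X)$.
\end{construction}

\begin{proposition}\label{rightprop}
The set $\Lambda_X$ is a building of type $D$, and its $\{a,b\}$-residues are isomorphic to $X$. Moreover, $X$ embeds in (is isomorphic to) $X'$ if and only if $\Lambda_X$ embeds in (is isomorphic to) $\Lambda_{X'}$.
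\end{proposition}
\begin{proof}
By the normal form theorem for graph products \cite{green}, a gallery can be turned into any minimal gallery with the same ends by two kinds of moves. The first merges two consecutive steps of the same type, and creates no new chamber. The second replaces $g,gu,guv$ by $g,gv,guv$, where $u\in Z_i$, $v\in Z_j$ and $m_{ij}=2$. Here $\{i,j\}\neq\{a,b\}$, so $r(gv)$ equals $r(g)$ or $r(guv)$. Both moves therefore preserve galleries inside $r^{-1}(\theta X)$, and $\Lambda_X$ is convex.

Let $g\in\Lambda_X$. If $i\notin\{a,b\}$, the whole panel $gZ_i$ lies in $\Lambda_X$. Also, $r$ maps the residue $g(Z_a*Z_b)$ isomorphically onto $Z_a*Z_b$. Since $\theta X$ is connected, $r$ maps the intersection of this residue with $\Lambda_X$ onto $\theta X$. So every panel which meets $\Lambda_X$ meets it in at least three chambers. Together with convexity this gives (B3), while (B1) and (B2) are inherited from $\Lambda$. This proves the first assertion, and with it the ``if'' part of the second.

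Replacing $c$ by $c'$ translates both $\theta$ and $\Lambda_X$ on the left by $\theta(c')^{-1}$. So the isomorphism type of $\Lambda_X$ does not depend on $c$. Given an embedding $f:X\to X'$, we may thus use the chambers $c$ and $f(c)$. Then $f$ induces an injective homomorphism of the graph products which commutes with $r$ and $\theta$. It embeds $\Lambda_X$ in $\Lambda_{X'}$, and is onto if $f$ is.
\end{proof}

\begin{construction}\label{thicken}
Given a countable tree $T$, subdivide each edge once. Join each new vertex to the root of one copy of the infinite binary tree, and each old vertex to the roots of $\omega$ copies. Call the result $T^*$, and give the old vertices type $0$. The old vertices have infinite valency and all others have valency $3$, so $T^*$ is a building with label $\infty$.

Embeddings and isomorphisms $T\to T'$ extend to $T^*\to T'^*$. Conversely, an injective homomorphism $T^*\to T'^*$ is isometric and takes old vertices to old vertices. So it restricts to an embedding $T\to T'$, and an isomorphism restricts to an isomorphism.
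\end{construction}

\subsection{The main results}

\begin{proof}[Proof of the Main Theorem]
Residues of buildings are buildings, and there are no buildings of type $H_3$ \cite{tits}. This gives (1). If all labels are $2$, a building is the product of the panels through one chamber, so it is determined by finitely many cardinals. This gives (2).

For (3), if $D$ has an edge with a finite label, use the map $G\mapsto\Delta_G$ and Proposition~\ref{finite}. Otherwise use the map $T\mapsto\Lambda_{T^*}$, with Proposition~\ref{rightprop} and Construction~\ref{thicken}. In both cases the map is Borel by Remark~\ref{borel}, and it reduces both isomorphism and embeddability. We conclude by Fact~\ref{trees}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}(1)]
Here every edge with a finite label is free. We show that each embedding $f:\Delta_G\to\Delta_{G'}$ is $\Delta(\sigma)$ for some $\sigma$, which is clearly unique.

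Let $R$ be a residue whose type is a free edge. By conformity and Theorem~\ref{key}(ii), $f$ restricts to a $\sigma_R$-embedding on $R$, for some $\sigma_R:G\to G'$. So $f$ takes the gate of each panel of $R$ to a gate, and transforms the labels of that panel by $\sigma_R$. Hence $\sigma_R=\sigma_{R'}$ whenever $R$ and $R'$ share a panel. The free edges connect $I$, so all such residues through a given chamber have the same $\sigma_R$. Any two adjacent chambers lie in a common such residue, so $\sigma_R=\sigma$ is independent of $R$.

Finally, the image of the base chamber is the gate of all its panels, so it is the base chamber of $\Delta_{G'}$. Thus $f$ is a $\sigma$-embedding, that is, $f=\Delta(\sigma)$.

In particular $\sigma\mapsto\Delta(\sigma)$ is an isomorphism $\mathrm{Aut}(G)\to\mathrm{Aut}(\Delta_G)$. It is a homeomorphism, since each word involves finitely many vertices of $G$ and each vertex occurs as a label. Every closed subgroup of $S_\infty$ is isomorphic to some $\mathrm{Aut}(G)$ \cite[Sections 4.1 and 5.5]{hodges}.
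\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}(2)]
Suppose first that $D$ is connected. We claim that each $\Delta_G$ has a countable group of automorphisms $N_G$ such that
\begin{equation}\tag{$*$}
\text{every isomorphism }\Delta_{G'}\to\Delta_G\text{ is }g\circ\Delta(\sigma),\text{ with }g\in N_G\text{ and }\sigma:G'\cong G.
\end{equation}
If $D$ is as in (1), take $N_G$ trivial. Otherwise $D$ is spherical of rank at least $3$, all its edges are tied, and $\Delta_G=X_I(K)$ with $K=\mathcal F(G)$. By \cite[Section 5]{tits_book}, the type-preserving automorphism group of this building is $\mathbf G^{\mathrm{ad}}(K)\rtimes\mathrm{Aut}(K)$, where $\mathbf G^{\mathrm{ad}}$ is the adjoint group. With Proposition~\ref{finite} and Fact~\ref{fields}, this gives $(*)$ for $N_G=\mathbf G^{\mathrm{ad}}(K)$.

Now let $G$ and $\Delta_G$ have domain $\omega$, and fix $i\in I$. Let $e_G(v)$ be the chamber with word $(i,v)$ in the first case, and $(i,\xi_v)$ in the second. The injection $e_G:\omega\to\omega$ is Borel in $G$, and $\Delta(\sigma)e_{G'}=e_G\sigma$ for $\sigma:G'\cong G$. Consider the Borel map
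\[
(G,h)\mapsto h\cdot\Delta_G\quad\text{on the Borel set}\quad\{(G,h):h\in S_\infty,\ he_G\text{ is increasing}\}.
\]
Its range is the saturation of $\{\Delta_G\}_G$. Indeed, given any $G$ and $h$, choose a permutation $\sigma$ with $he_G\sigma$ increasing, and let $G'$ be the graph for which $\sigma:G'\cong G$. Then $(G',h\Delta(\sigma))$ lies in the domain and is sent to $h\cdot\Delta_G$.

The map is also countable-to-one. If $(G,h)$ and $(G',h')$ have the same image, then $h'=hg\Delta(\sigma)$ as in $(*)$. Since $h'e_{G'}=hge_G\sigma$ is increasing, $g$ determines $\sigma$, and hence $G'$ and $h'$. By the Lusin--Novikov theorem \cite[18.10]{kechris} the range is Borel, so the reduction is faithful.

In general, let $D_0$ be the given component, and fix a countable building $X$ whose type is the rest of $D$. One exists by Construction~\ref{blueprint}. Send $G$ to $\Delta_G\times X$, where $\Delta_G$ has type $D_0$. A building of type $D$ is the product of the two corresponding residues through any chamber, so this map is a reduction. Its range has Borel saturation, by the connected case and because the isomorphism class of $X$ is Borel.
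\end{proof}

\subsection{Weak buildings}

We finish by showing that $H_3$ is an obstruction only because of thickness. The construction is a special case of the passage from thick to weak buildings in \cite{scharlau,caprace}, and we include a direct verification.

\begin{proposition}\label{weak}
If $D$ has any label other than $2$, then countable weak buildings of type $D$ are Borel complete, and embeddability on them is a complete analytic quasi-order.
\end{proposition}
\begin{proof}
Let $J$ be an edge, and let $X$ be a building of type $J$. Let $U$ be the set of shortest representatives of the cosets $\langle J\rangle u$. On $\hat X=X\times U$ put
\[
\delta\bigl((x,u),(y,v)\bigr)=u^{-1}\delta_X(x,y)\,v.
\]
Axiom (B1) is clear. Write $z=\delta_X(x,y)$ and $w=u^{-1}zv$, and let $i\in I$. By Deodhar's lemma, either $vi\in U$, or $vi=jv$ for some $j\in J$. In the first case, $(y,vi)$ is the only chamber at distance $i$ from $(y,v)$, and (B2) and (B3) are immediate.

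In the second case, the chambers at distance $i$ from $(y,v)$ are the $(y',v)$ with $\delta_X(y,y')=j$, and $wi=u^{-1}zjv$. Here $v$ takes the simple root of $i$ to that of $j$, and $u^{-1}$ preserves the signs of the roots of $\langle J\rangle$. So $\ell(wi)>\ell(w)$ if and only if $\ell(zj)>\ell(z)$, and (B2) and (B3) follow from the same axioms for $X$.

Embeddings and isomorphisms $X\to X'$ extend to $\hat X\to\hat X'$. Conversely, an embedding $\hat X\to\hat X'$ takes $X\times\{1\}$ into a $J$-residue containing a chamber $(y,v)$ whose two panels there have at least three elements. Both $i\in J$ then fall under the second case, so this residue is $X'\times\{v\}$, possibly with its types exchanged. We obtain an injective homomorphism of graphs $X\to X'$, which is an isomorphism if the original map was one. Now take $X=P_G$ or $X=T^*$ according to the label of $J$, and apply Theorem~\ref{key}(ii) or Construction~\ref{thicken}, together with Fact~\ref{trees}.
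\end{proof}

\end{document}
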